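\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\curve}[1]{\mathbf{v}(#1)}
\newcommand{\HC}{\mathscr{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{The minimum weight of the codes\\ of Hermitian unitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hiss \cite{Hiss} computed the dimension of the code spanned by the blocks of the Hermitian unital of order $q$ over $\FF_\ell$, where $\ell$ is a prime dividing $q+1$. We prove that its minimum weight is $q+1$, for all $q$ and $\ell$. The words of minimum weight are characterized by a polynomial identity, and they need not come from blocks. For $q$ prime and $\ell\geq5$, every nonzero word of weight less than $\frac43(q+1)$ comes from a block or from a conic in a Baer subplane. We also show that the minimum weight of the dual code has order of magnitude $q^3$, whereas the standard combinatorial bound is $q^2+1$.
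\end{abstract}

\section{Introduction}
The code of a design over a prime field $\FF_\ell$ is the vector space spanned by the incidence vectors of its blocks. The basic problems are to find its dimension, its minimum weight and the minimum weight of its dual; see \cite{AK}. For a projective plane of order $n$ with $\ell\mid n$, the minimum weight is $n+1$, and it is attained only by the scalar multiples of the lines. The usual proof depends on the fact that the difference of two lines lies in the dual code.

The \emph{Hermitian unital} is the $2$-$(q^3+1,q+1,1)$ design formed by the $\FF_{q^2}$-rational points of the Hermitian curve and by its secants. Let $C_\ell(q)$ denote its code over $\FF_\ell$. By Mortimer \cite{Mo}, the codimension of this code can exceed one only if $\ell\mid q+1$, and we assume this divisibility throughout. Andriamanalimanana \cite{An} conjectured that
\begin{equation}\label{eq:rank}
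\dim C_\ell(q)=q(q^2-q+1).
\end{equation}
After work of Geck \cite{Ge} on the modular representations of unitary groups, this was proved by Hiss \cite{Hiss}, who related the incidence matrix of the unital to the divisor class group of the Hermitian function field. The same relation underlies the study of Hermitian lattices in \cite{BFGM}.

Much less is known about the weights. For background and computations we refer to \cite[Chapter 8]{AK} and \cite{Key}. The blocks show that the minimum weight of $C_\ell(q)$ is at most $q+1$, but the argument used for planes does not apply, since two blocks may be disjoint. To our knowledge, the minimum weight has not been determined for general $q$. Theorem \ref{th:main} solves this problem: \emph{the minimum weight of $C_\ell(q)$ is always $q+1$.} In the proof we attach a plane curve to each codeword, and intersect it with the tangents of the Hermitian curve.

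In Section \ref{sec:small} we study the words of small weight by means of the St\"ohr--Voloch theory. Theorem \ref{th:gap} lists all words of weight less than $\frac43(q+1)$, under a hypothesis which holds whenever $q$ is prime and $\ell\geq5$. Theorem \ref{th:large} lists the words of minimum weight for any $q$, provided that $\ell\geq5$ and $\ell^3\geq(q+1)^2$. In both cases only blocks and Baer conics occur.

Section \ref{sec:dual} deals with the dual code. As each point is on $q^2$ blocks, its minimum weight is at least $q^2+1$. Theorem \ref{th:dual} gives a lower bound which is a fixed positive proportion of the length $q^3+1$.

In Section \ref{sec:ex} we exhibit three further families of words of weight $q+1$. They show that some restriction on $\ell$ is needed in Section \ref{sec:small}. We do not obtain a list of the words of minimum weight for the remaining pairs $(q,\ell)$, nor the exact minimum weight of the dual code.

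\section{Background and Preliminary Results}
For the facts on algebraic curves used without further reference, see \cite{HKT}. Let $q$ be a power of the prime $p$, let $\ell$ be a prime divisor of $q+1$, and put
\[e=\frac{q+1}{\ell}.\]
Forms have their coefficients in the algebraic closure of $\FF_{q^2}$, and $\curve{F}$ is the plane curve defined by the form $F$. The Hermitian curve is $\HC=\curve{H}$ with
\[H=X_0^{q+1}+X_1^{q+1}+X_2^{q+1}.\]
It is non-singular of genus $g=\frac12q(q-1)$. The set $\cU$ of its $\FF_{q^2}$-rational points has size $q^3+1$, and $\FF_{q^2}(\HC)$ has no place of degree two.

The tangent $t_P$ at $P=(u_0:u_1:u_2)\in\cU$ is the polar of $P$ under the unitary polarity. Thus $t_P=\curve{T_P}$ with $T_P=\sum u_i^qX_i$. Every other line of $PG(2,q^2)$ meets $\HC$ in $q+1$ distinct points of $\cU$, and these sets are the \emph{blocks}. A subset $S$ of $\cU$ is identified with the divisor $\sum_{P\in S}P$, and its incidence vector is denoted by $\one_S$.

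If $H\nmid F$, we write $\HC\cdot F$ for the divisor $\sum_P I(P,\HC\cap\curve{F})P$. Let $L$ be the divisor cut out by a fixed line of $PG(2,q^2)$. For every $P\in\cU$ and every block $B$,
\begin{equation}\label{eq:equiv}
\HC\cdot T_P=(q+1)P\sim B\sim L.
\end{equation}
Two $\FF_{q^2}$-rational divisors are linearly equivalent over $\FF_{q^2}$ if and only if they are so over the algebraic closure. Since $\HC$ is non-singular, Noether's theorem has the following consequences.
\begin{itemize}
\item[(N1)] Every effective divisor equivalent to $dL$ is of the form $\HC\cdot F$ with $\deg F=d$.
\item[(N2)] If $\HC\cdot F=\HC\cdot F'$, then $H$ divides $F-\alpha F'$ for some constant $\alpha\neq0$.
\end{itemize}

The next lemma is the version for rational points of \cite[Lemma 2.3]{KN}. That lemma is combined with B\'ezout's theorem in the same way in the proof of \cite[Theorem 3.1]{KN}.

\begin{lemma}\label{lm:tangent}
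Let $P\in\cU$, and let $F$ be a form with $I(P,\HC\cap\curve{F})\leq q$. Then $T_P\nmid F$ and
\[I(P,\HC\cap\curve{F})=I(P,t_P\cap\curve{F})\leq\deg F.\]
\end{lemma}
\begin{proof}
Take affine coordinates in which $P$ is the origin and $t_P$ is the line $Y=0$, and let $f(X,Y)$ be the polynomial corresponding to $F$. On $\HC$, the function $x$ is a local parameter at $P$, while $y$ vanishes there to order $q+1$. Hence $f(x,y)\equiv f(x,0)\pmod{x^{q+1}}$. The left hand side has order at most $q$. Therefore $f(X,0)$ is a nonzero polynomial with the same order at $0$.
\end{proof}

Let $\Pic$ be the divisor class group of $\FF_{q^2}(\HC)$, and $\Pic^0$ its subgroup of classes of degree zero. Since $\HC$ is a maximal curve, $\Pic^0\cong(\mathbb Z/(q+1)\mathbb Z)^{2g}$; see \cite{RS}. For $P\in\cU$ we have $\Pic=\Pic^0\oplus\,\mathbb ZP$. By (\ref{eq:equiv}),
\[G:=\Pic/\langle L\rangle\cong(\mathbb Z/(q+1)\mathbb Z)^{2g+1}.\]

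Let $\chi$ be a complex character of $G$ which is nontrivial on $\Pic^0$. By Weil's theorem, the $L$-function of $\chi$ is a polynomial of degree $2g-2$ whose reciprocal roots $\omega_i$ have absolute value $q$; see \cite[Chapter 9]{Ro}. In the absence of places of degree two, the first two coefficients of its logarithm give
\begin{equation}\label{eq:weil}
\sum_{P\in\cU}\chi(P)=-\sum_{i=1}^{2g-2}\omega_i,\qquad
\sum_{P\in\cU}\chi(P)^2=-\sum_{i=1}^{2g-2}\omega_i^2.
\end{equation}

For a vector $c\in\FF_\ell^{\,\cU}$, let $\tilde c_P\in\{0,1,\ldots,\ell-1\}$ be the integer representing its coordinate $c_P$. Define
\[D(c)=e\sum_{P\in\cU}\tilde c_P\,P.\]
We use Hiss's theorem (\ref{eq:rank}) in the following form.

\begin{proposition}\label{pr:class}
\begin{enumerate}
\item[\rm(i)] A vector $c$ lies in $C_\ell(q)$ if and only if $D(c)\sim dL$ for some integer $d$.
\item[\rm(ii)] The dual code $C_\ell(q)^\perp$ consists of the vectors $(\lambda(P))_{P\in\cU}$ with $\lambda\in\Hom(G,\FF_\ell)$.
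\end{enumerate}
\end{proposition}
\begin{proof}
First we show that $\cU$ generates $G$. Otherwise some nontrivial character $\chi$ of $G$ takes the value $1$ on all of $\cU$. Such a character is nontrivial on $\Pic^0$. Then (\ref{eq:weil}) yields $q^3+1\leq q(q^2-q-2)$, which is absurd.

As $\ell e=q+1$ annihilates $G$, the map $\varphi$ sending $c$ to the class of $D(c)$ is a homomorphism $\FF_\ell^{\,\cU}\to G$. Its image is $eG$, which has order $\ell^{2g+1}$. Thus
\[\dim\ker\varphi=q^3+1-(q^2-q+1)=q(q^2-q+1).\]
By (\ref{eq:equiv}), $C_\ell(q)\subseteq\ker\varphi$, and (i) follows from (\ref{eq:rank}).

The vectors in (ii) are orthogonal to the blocks, again by (\ref{eq:equiv}). Since $\cU$ generates $G$, they form a space of dimension $2g+1$. This is the dimension of $C_\ell(q)^\perp$.
\end{proof}

Finally, let $q$ be odd. The $q+1$ points of the conic $\curve{X_0^2+X_1^2+X_2^2}$ in the subplane $PG(2,q)$ belong to $\cU$, and the conic is tangent to $\HC$ at each of them. The images of this point set under the group $PGU(3,q)$ of $\HC$ will be called \emph{Baer conics}. By B\'ezout's theorem, every Baer conic $S$ satisfies
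\begin{equation}\label{eq:conic}
2S\sim 2L.
\end{equation}

\section{The minimum weight of the code of the Hermitian unital}
The lower bound comes from an inequality which compares the largest coordinate of a codeword with the sum of all its coordinates.

\begin{proposition}\label{pr:ineq}
Every $c\in C_\ell(q)$ satisfies
\begin{equation}\label{eq:ineq}
(q+1)\max_{P\in\cU}\tilde c_P\leq\sum_{P\in\cU}\tilde c_P.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{pr:class} and (N1), there is a form $F$ with $\HC\cdot F=D(c)$. Comparing degrees gives
\[(q+1)\deg F=e\sum_{P\in\cU}\tilde c_P.\]
For any $P\in\cU$,
\[I(P,\HC\cap\curve{F})=e\,\tilde c_P\leq e(\ell-1)\leq q.\]
Lemma \ref{lm:tangent} shows that $e\,\tilde c_P\leq\deg F$, whence (\ref{eq:ineq}) follows.
\end{proof}

\begin{theorem}\label{th:main}
Let $q$ be a prime power and $\ell$ a prime dividing $q+1$.
\begin{enumerate}
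\item[\rm(i)] The minimum weight of $C_\ell(q)$ is $q+1$.
\item[\rm(ii)] A codeword which takes two distinct nonzero values has weight at least $\frac{3\ell-1}{2\ell}(q+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $c\neq0$ be a codeword of weight $w$. Let $M$ and $m$ be the largest and the smallest of the integers $\tilde c_P$ with $P\in\supp c$. From (\ref{eq:ineq}), $(q+1)M\leq wM$. Hence $w\geq q+1$, and the blocks attain this bound.

In (ii), $\ell$ is odd. After multiplying $c$ by a scalar, we may assume that two of its nonzero values differ by $\frac12(\ell-1)$ in $\FF_\ell$. Their representatives then differ by $\frac12(\ell-1)$ or $\frac12(\ell+1)$, so that $M-m\geq\frac12(\ell-1)$. Applied to $c$ and to $-c$, (\ref{eq:ineq}) reads
\[(q+1)M\leq\sum_{P\in\supp c}\tilde c_P,\qquad
(q+1)(\ell-m)\leq\sum_{P\in\supp c}(\ell-\tilde c_P).\]
The sum of these is $(q+1)(\ell+M-m)\leq\ell w$, which proves (ii).
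\end{proof}

\begin{rem}
Only the inclusion $C_\ell(q)\subseteq\ker\varphi$ has been used here. Thus Theorem \ref{th:main} does not depend on (\ref{eq:rank}) or (\ref{eq:weil}).
\end{rem}

The words of minimum weight can be described by the tangents at the points of their support.

\begin{theorem}\label{th:identity}
The words of weight $q+1$ in $C_\ell(q)$ are the nonzero scalar multiples of the vectors $\one_S$, where $S\subseteq\cU$ has size $q+1$ and
\begin{equation}\label{eq:identity}
\prod_{P\in S}T_P=F^\ell+\beta H
\end{equation}
for some form $F$ of degree $e$ and some constant $\beta$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:main}(ii), a word of weight $q+1$ is a scalar multiple of some $\one_S$. By Proposition \ref{pr:class} and (N1), $\one_S\in C_\ell(q)$ if and only if $eS=\HC\cdot F$ for a form $F$, necessarily of degree $e$. If this holds, then both $F^\ell$ and $\prod T_P$ cut out $(q+1)S$. After rescaling $F$, (N2) gives (\ref{eq:identity}). Conversely, (\ref{eq:identity}) implies $\ell(\HC\cdot F)=(q+1)S$, that is, $\HC\cdot F=eS$.
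\end{proof}

\section{Codewords of small weight}\label{sec:small}
The curve attached to a codeword of small weight has many lines of high contact, and the St\"ohr--Voloch theory limits their number. We quote what we need from \cite[Section 1]{SV}; see also \cite[Section 7.6]{HKT}.

Let $\Gamma$ be an irreducible plane curve of degree $n\geq2$ and genus $\gamma$. At a branch $Q$ of $\Gamma$, the intersection numbers with lines take three values $0<j_1(Q)<j_2(Q)$. For all but finitely many branches they are $0,1,\varepsilon$. Here $\varepsilon\leq n$, and $\varepsilon$ is either $2$ or a power of $p$. The ramification divisor $R$ is effective, and
\begin{equation}\label{eq:SV}
\deg R=(1+\varepsilon)(2\gamma-2)+3n,\qquad v_Q(R)\geq j_2(Q)-\varepsilon.
\end{equation}

\begin{proposition}\label{pr:flex}
Let $\Gamma$ be as above, and let $S\subseteq\cU$. Assume that $\Gamma$ meets $\HC$ only in points of $S$, each with intersection number at most $q$. Then
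\begin{equation}\label{eq:flex}
n(q+1)-\varepsilon|S|\leq n\bigl((1+\varepsilon)(n-3)+3\bigr).
\end{equation}
\end{proposition}
\begin{proof}
For $P\in S$, put $a_P=I(P,\HC\cap\Gamma)$, and let $b_P\geq0$ be the number of branches of $\Gamma$ centered at $P$. By Lemma \ref{lm:tangent}, $a_P=I(P,t_P\cap\Gamma)$. This is at most the sum of $j_2(Q)$ over those branches. From (\ref{eq:SV}),
\[\sum_{P\in S}(a_P-\varepsilon b_P)\leq(1+\varepsilon)(2\gamma-2)+3n.\]
The multiplicity of $\Gamma$ at $P$ is at least $b_P$, so that
\[2\gamma-2\leq n(n-3)-\sum_{P\in S}b_P(b_P-1).\]
Therefore
\[\sum_{P\in S}\bigl(a_P-\varepsilon b_P+(1+\varepsilon)b_P(b_P-1)\bigr)\leq n\bigl((1+\varepsilon)(n-3)+3\bigr).\]
Each summand is at least $a_P-\varepsilon$, because $(b-1)((1+\varepsilon)b-\varepsilon)\geq0$ for every integer $b\geq0$. Finally, $\sum a_P=n(q+1)$ by B\'ezout's theorem.
\end{proof}

\begin{lemma}\label{lm:conic}
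Let $\Gamma$ be an irreducible conic which is tangent to $\HC$ at five or more points of $\cU$. Then $q$ is odd and $\Gamma\cap\HC$ is a Baer conic.
\end{lemma}
\begin{proof}
The conic is defined over $\FF_{q^2}$, as it has five rational points. If $q$ is even, all its tangents pass through the nucleus. The five points then lie on the unitary polar of the nucleus, which is impossible.

Let $q$ be odd, and let $\sigma$ be the product of the unitary polarity and the polarity of $\Gamma$. Then $\sigma$ is a collineation with companion automorphism $x\mapsto x^q$, and it fixes the five points. Choose four of them as a projective frame. In this frame, $\sigma$ raises the coordinates to their $q$-th powers. Hence the fifth point is in $PG(2,q)$, and $\Gamma$ has a symmetric matrix $A$ with entries in $\FF_q$. By the definition of $\sigma$, the matrix $A$ also defines the unitary polarity.

Up to a scalar, every non-degenerate ternary quadratic form over $\FF_q$ is equivalent to a sum of three squares. After a change of frame over $\FF_q$, we may thus take $A$ to be the identity matrix. Now $\HC=\curve{H}$ and $\Gamma=\curve{X_0^2+X_1^2+X_2^2}$, as required.
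\end{proof}

\begin{theorem}\label{th:gap}
Let $\ell\geq5$ and assume that $3p\ell\geq4(q+1)$, as is the case when $q$ is prime. Then the nonzero words of $C_\ell(q)$ of weight less than $\frac43(q+1)$ are precisely the nonzero scalar multiples of the vectors $\one_S$, where $S$ is a block or, for odd $q$, a Baer conic.
\end{theorem}
\begin{proof}
If $q$ is odd then $e$ is even. Hence the Baer conics give codewords, by (\ref{eq:conic}) and Proposition \ref{pr:class}.

Conversely, take a nonzero word of weight less than $\frac43(q+1)$. By Theorem \ref{th:main}(ii), it is a scalar multiple of some $\one_S$. There is a form $F$ with $\HC\cdot F=eS$. Its degree is $d=|S|/\ell$, and our assumptions give
\begin{equation}\label{eq:deg}
3d+1\leq4e\leq3p.
\end{equation}
Let $\Gamma$ be an irreducible component of $\curve{F}$, of degree $n\leq d$. It meets $\HC$ only in $S$, with intersection numbers at most $e$. By Lemma \ref{lm:tangent}, these numbers are also at most $n$.

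\medskip\noindent\textbf{Case 1:} $n\geq3$.

From (\ref{eq:deg}), $n<p$, and hence $\varepsilon=2$. Thus (\ref{eq:flex}) becomes
\begin{equation}\label{eq:case1}
\ell(ne-2d)\leq3n(n-2).
\end{equation}
On the other hand,
\[4(ne-2d)\geq(3n-8)d+n\geq n(3n-7).\]
Since $\ell\geq5$, we get $5(3n-7)\leq12(n-2)$, so that $n=3$. But then $4(3e-2d)\geq6$, and the integer $3e-2d$ is at least $2$. Now (\ref{eq:case1}) gives $10\leq9$. This case does not occur.

\medskip\noindent\textbf{Case 2:} $n=2$.

Here $d\geq2$, whence $e\geq2$ and $q+1\geq10$. The intersection numbers of $\Gamma$ with $\HC$ are at most $2$, and their sum is $2(q+1)$. So the number of points of tangency is at least $2(q+1)-|S|>\frac23(q+1)>5$. By Lemma \ref{lm:conic}, $\Gamma\cap\HC$ is a Baer conic.

\medskip\noindent\textbf{Case 3:} $n=1$.

The line $\Gamma$ meets $\HC$ in $q+1$ distinct points of $\cU$, that is, in a block.

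\medskip
If $\curve{F}$ had two distinct components, then again $d\geq2$ and $q+1\geq10$. As they share at most four points, we would have $|S|\geq2(q+1)-4>\frac43(q+1)$. Therefore $\Gamma$ is the only component, and $S=\Gamma\cap\HC$.
\end{proof}

For large $\ell$, the words of minimum weight can be found without any condition on the characteristic.

\begin{theorem}\label{th:large}
Let $\ell\geq5$ and $\ell^3\geq(q+1)^2$. Then the supports of the words of weight $q+1$ in $C_\ell(q)$ are precisely the blocks and, for odd $q$, the Baer conics.
\end{theorem}
\begin{proof}
As before, these sets give codewords. Let $\one_S$ be any codeword of weight $q+1$, and let $n$ be the order of the class of $S$ in $G$. Then $n\mid e$, and $nS=\HC\cdot F$ for a form $F$ of degree $n$.

Take an irreducible factor of $F$, say of degree $n'$. By Lemma \ref{lm:tangent}, its intersection numbers with $\HC$ at the $q+1$ points of $S$ are at most $n'$. Their sum is $n'(q+1)$, so the factor cuts out $n'S$. The minimality of $n$ gives $n'=n$. Thus $F$ is irreducible.

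Suppose that $n\geq3$. Since $p\nmid n$, we have $\varepsilon\leq n-1$. From (\ref{eq:flex}),
\[q+1\leq(n-\varepsilon)(q+1)\leq n(n^2-3n+3)<n^3\leq e^3.\]
This means $\ell^3<(q+1)^2$, contrary to the hypothesis. If $n=2$, then $q+1\geq10$ and Lemma \ref{lm:conic} applies. If $n=1$, then $S$ is a block.
\end{proof}

\begin{corollary}\label{cor:number}
Under the hypotheses of Theorem \ref{th:gap} or Theorem \ref{th:large}, the number of words of minimum weight in $C_\ell(q)$ is
\[\begin{cases}
(\ell-1)\,q^2(q^2-q+1)&\text{for even $q$,}\\
(\ell-1)\,q^2(q^2-q+1)(q+2)&\text{for odd $q$.}
\end{cases}\]
\end{corollary}
\begin{proof}
There are $q^2(q^2-q+1)$ blocks. A Baer conic contains a frame, so it determines its Baer subplane. Hence its stabilizer in $PGU(3,q)$ is the projective orthogonal group of that subplane, of order $q(q^2-1)$. As $|PGU(3,q)|=q^3(q^3+1)(q^2-1)$, there are $q^2(q^3+1)$ Baer conics for odd $q$.
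\end{proof}

\section{On the minimum weight of the dual code}\label{sec:dual}
Proposition \ref{pr:class}(ii) turns the weights of the dual code into character sums. Weil's estimate $q(2g-2)$ for these sums is asymptotically equal to the trivial one, $q^3+1$. We gain a constant factor by using both equations in (\ref{eq:weil}), following Ihara's argument \cite{Ih} for the number of rational points of a curve.

\begin{theorem}\label{th:dual}
Let $q$ be a prime power and $\ell$ a prime dividing $q+1$. Every nonzero word $v$ of $C_\ell(q)^\perp$ satisfies
\[\wt(v)>\Bigl(1-\frac1{\sqrt2}\Bigr)\Bigl(1-\frac1\ell\Bigr)(q^3+1).\]
\end{theorem}
\begin{proof}
We may assume that $v$ is not constant. Write $v_P=\lambda(P)$ with $\lambda\in\Hom(G,\FF_\ell)$, and put $\chi=\exp(2\pi\mathrm{i}\lambda/\ell)$. Then $\chi,\chi^2,\ldots,\chi^{\ell-1}$ are nontrivial on $\Pic^0$. For $r=1,2$ let
\[A_r=\frac1{\ell-1}\sum_{j=1}^{\ell-1}\sum_{P\in\cU}\chi(P)^{rj}.\]
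Summing over $j$ first, we find
\[A_1=q^3+1-\frac{\ell}{\ell-1}\wt(v).\]
We have to show that $A_1<(q^3+1)/\sqrt2$, and so we may assume $A_1>0$. Now $A_2=A_1$ for odd $\ell$, while $A_2=q^3+1$ for $\ell=2$. In either case $A_2>0$.

Write the $(\ell-1)(2g-2)$ reciprocal roots belonging to $\chi,\ldots,\chi^{\ell-1}$ as $q\exp(\mathrm{i}\theta)$. By (\ref{eq:weil}),
\[\sum\cos\theta=-\frac{(\ell-1)A_1}{q},\qquad
\sum\cos2\theta=-\frac{(\ell-1)A_2}{q^2}<0.\]
The second relation gives $\sum\cos^2\theta\leq(\ell-1)(g-1)$. By the Cauchy--Schwarz inequality,
\[\frac{(\ell-1)^2A_1^2}{q^2}\leq2(\ell-1)^2(g-1)^2.\]
Thus $A_1\leq q(q^2-q-2)/\sqrt2<(q^3+1)/\sqrt2$.
\end{proof}

\section{Examples}\label{sec:ex}
We begin with words of minimum weight outside the range of Theorems \ref{th:gap} and \ref{th:large}. Note that $X_i-\zeta X_j$ defines a tangent at a point of $\cU$ whenever $i\neq j$ and $\zeta^{q+1}=-1$.

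\begin{enumerate}
\item[a)] Let $q=r^3$, and let $S$ be the set of the $r^3+1$ points of the curve $\Gamma=\curve{X_0^{r+1}+X_1^{r+1}+X_2^{r+1}}$ over $\FF_{r^2}$. Since $x^q=x^r$ for $x\in\FF_{r^2}$, these points lie in $\cU$, and $\Gamma$ and $\HC$ have the same tangents there. Both curves have contact at least $r+1$ with these tangents. By B\'ezout's theorem, $\Gamma$ cuts out $(r+1)S$. Hence the subunital $S$ gives a word of minimum weight whenever $r+1$ divides $e$, that is, whenever $\ell\mid r^2-r+1$. Examples are $(q,\ell)=(27,7)$ and $(64,13)$. If $\ell=r^2-r+1$, then $\ell^3/(q+1)^2=(r^2-r+1)/(r+1)^2$, so the hypothesis of Theorem \ref{th:large} fails only by a factor $1-O(1/r)$.

\item[b)] Let $\ell=3$ and $Y_i=X_i^e$. Then
\[(Y_0+Y_1+Y_2)^3-H=3(Y_0+Y_1)(Y_1+Y_2)(Y_2+Y_0).\]
The right hand side defines $q+1$ distinct tangents. By Theorem \ref{th:identity}, $C_3(q)$ has a word of minimum weight whose support consists of $\frac13(q+1)$ points on each side of a self-polar triangle.

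\item[c)] Let $\ell=2$, $Y_i=X_i^e$ and $\iota^2=-1$. Then
\[(Y_0+Y_1+\iota Y_2)^2-H=2(Y_0+\iota Y_2)(Y_1+\iota Y_2).\]
Thus $C_2(q)$ has a word of minimum weight whose support consists of half of each of two disjoint blocks.
\end{enumerate}

The following table illustrates the results for some small parameters. The third column comes from (\ref{eq:rank}) and Theorem \ref{th:main}, the fourth from Corollary \ref{cor:number}, and the last from Theorem \ref{th:gap}.
\[\begin{array}{|c|c|c|c|c|}
\hline
q&\ell&C_\ell(q)&\text{words of weight }q+1&\text{excluded weights}\\
\hline\hline
4&5&[65,52,5]&832&6\\
9&5&[730,657,10]&260172&11,12,13\\
13&7&[2198,2041,14]&2387970&15,\ldots,18\\
\hline
\end{array}\]
For $q=13$, the combinatorial bound on the minimum weight of the dual code is $170$. Theorem \ref{th:dual} raises it to $322$ for $\ell=2$, and to $552$ for $\ell=7$.

\begin{thebibliography}{99}

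\bibitem{An} B.R.~Andriamanalimanana, \emph{Ovals, Unitals and Codes}, Ph.D. thesis, Lehigh University, 1980.

\bibitem{AK} E.F.~Assmus, Jr. and J.D.~Key, \emph{Designs and their Codes}, Cambridge Tracts in Mathematics 103, Cambridge University Press, 1992.

\bibitem{BFGM} A.~B\"ottcher, L.~Fukshansky, S.R.~Garcia and H.~Maharaj, Lattices from Hermitian function fields, \emph{J. Algebra} \textbf{447} (2016), 560--579.

\bibitem{Ge} M.~Geck, Irreducible Brauer characters of the $3$-dimensional special unitary groups in non-defining characteristic, \emph{Comm. Algebra} \textbf{18} (1990), 563--584.

\bibitem{HKT} J.W.P.~Hirschfeld, G.~Korchm\'aros and F.~Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

\bibitem{Hiss} G.~Hiss, Hermitian function fields, classical unitals, and representations of $3$-dimensional unitary groups, \emph{Indag. Math. (N.S.)} \textbf{15} (2004), 223--243.

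\bibitem{Ih} Y.~Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{28} (1981), 721--724.

\bibitem{Key} J.D.~Key, Some applications of Magma in designs and codes: oval designs, Hermitian unitals and generalized Reed--Muller codes, \emph{J. Symbolic Comput.} \textbf{31} (2001), 37--53.

\bibitem{KN} G.~Korchm\'aros and G.P.~Nagy, Hermitian codes from higher degree places, \emph{J. Pure Appl. Algebra} \textbf{217} (2013), 2371--2381.

\bibitem{Mo} B.~Mortimer, The modular permutation representations of the known doubly transitive groups, \emph{Proc. London Math. Soc. (3)} \textbf{41} (1980), 1--20.

\bibitem{Ro} M.~Rosen, \emph{Number Theory in Function Fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{RS} H.-G.~R\"uck and H.~Stichtenoth, A characterization of Hermitian function fields over finite fields, \emph{J. Reine Angew. Math.} \textbf{457} (1994), 185--188.

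\bibitem{SV} K.-O.~St\"ohr and J.F.~Voloch, Weierstrass points and curves over finite fields, \emph{Proc. London Math. Soc. (3)} \textbf{52} (1986), 1--19.

\end{thebibliography}

\end{document}
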